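# Disorder-Enhanced Ferromagnetism in Diluted Magnetic Semiconductors: Exact Solution in a Metallic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve an impurity band model with quantum Heisenberg spins and positional disorder in a metallic limit of long hopping range, low carrier density and weak exchange. No mean-field factorization is assumed, and the disorder need not be weak. Matching upper and lower bounds give the free energy in terms of the band-edge wavefunction. For on-site exchange, any inhomogeneity of this wavefunction raises $T_c$ above that of the ordered superlattice, by a factor that can be arbitrarily large. For hydrogenic exchange and bonding hopping, random substitution always raises $T_c$. The magnetization lies below the Brillouin curve throughout the ordered phase, and the main specific heat peak can lie far below $T_c$.

---

Ferromagnetism in Ga$_{1-x}$Mn$_x$As and related diluted magnetic semiconductors (DMS) is mediated by holes moving among randomly placed Mn spins [1]. The standard estimate of the transition temperature $T_c$ replaces these spins by a uniform medium [2]. Berciu and Bhatt [3] kept the Mn positions and solved an impurity band model numerically in the mean-field approximation (MFA). They found that disorder raises $T_c$, depresses the magnetization curve, and moves the specific heat peak to low temperature. They also warned that fluctuations could remove much of the increase in $T_c$.

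Monte Carlo studies with about a hundred classical spins have disagreed on this point. Kennett, Berciu and Bhatt [4] found a reduced but positive enhancement. Mayr, Alvarez and Dagotto [5] concluded that disorder raises only the temperature at which isolated droplets form, and lowers $T_c$. Timm, Schäfer and von Oppen [6] argued that the hopping should have the opposite (bonding) sign, and with that sign found no stable ferromagnet in their samples.

Enhancement has also been obtained for weak disorder from the MFA and the spin stiffness [7], and numerically in effective spin models, where clustering can make it large [8]. It occurs through band splitting in the dynamical mean-field theory of the Hubbard alloy [9]. We know of no proof of the effect for quantum spins coupled to a degenerate gas of carriers.

Here we give such a proof, in a limit of the type used by Lebowitz and Penrose [10]. The limit is suggested by the parameters of Ref. [3]. For $x=0.01$–$0.05$, the effective number of Mn within range of the hopping is about $10$–$50$, while the number within range of the exchange is only $0.3$–$1.7$. We let the first number grow and hold the second fixed. Disorder on the scale of the Mn spacing then survives, and can be treated exactly.

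The Mn occupy sites $\vec r_i$ of the Ga FCC sublattice (lattice constant $a$), with density $n=4x/a^3$. Their distribution is any stationary ergodic one. This includes random substitution, correlated doping, and a superlattice with a random origin. A volume $\mathcal V$ holds on average $N=n\mathcal V$ spins $\vec S_i$ of size $S$, and $N_h=pN$ holes. The Hamiltonian is

$$
\mathcal H=\sum_{ij\sigma}\Big[u_{ij}-\frac Wn\,\tau(r_{ij})\Big]c^\dagger_{i\sigma}c_{j\sigma}
+J\sum_{ij}w_{ij}\,\vec S_i\cdot\vec s_j-h\sum_iS^z_i ,
\tag{1}
$$

where $\vec s_j$ is the hole spin at site $j$, $W>0$, $h\ge0$, and

$$
\tau(r)=\frac{(1+r/R)\,e^{-r/R}}{32\pi R^3},\qquad \hat\tau(k)=(1+k^2R^2)^{-3}.
$$

The real symmetric matrix $u$ is stationary, bounded and exponentially decaying. It may contain short-range hopping of either sign, and on-site energies. The exchange profile is either hydrogenic, $w_{ij}=e^{-2r_{ij}/a_B}$, or on-site, $w_{ij}=\delta_{ij}$. In a finite box we make $\tau$ periodic and restrict $u$ and $w$ to the box.

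For $u=0$ and $R=a_B$, Eq. (1) is the model of Ref. [3] with the sign of Ref. [6]. If $u$ is instead the hopping of Ref. [3], it is that model with an added long-range hopping.

We assume that the long-range term pulls the band edge below the spectrum of $u$. Precisely, there is an $E_*<\inf\operatorname{spec}u$ such that

$$
\psi_i=W\sum_j\big[(u-E_*)^{-1}\big]_{ij}\qquad\text{satisfies}\qquad \overline{\psi}=1 .
\tag{2}
$$

A bar denotes the average over Mn sites. The assumption always holds for $u=0$, and for any $u$ if $W$ is large enough [11]. The function $\psi$ is the band-edge wavefunction; it has the form of the landscape function of Filoche and Mayboroda [12]. With $k_F^3=3\pi^2pn$, define

$$
g_i=\frac{\sum_jw_{ij}\psi_j^2}{\overline{\psi^2}},\qquad
E_F=\frac{3WR^2k_F^2}{\overline{\psi^2}},\qquad
T_0=\frac{3pJ^2}{8E_F},
\tag{3}
$$

and $E_0=N_h(E_*+\tfrac35E_F)$. We set $k_B=1$.

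The Mn distribution, $u$, $w$, $W$, $S$, $\theta=T/T_0$ and $\eta=h/T_0$ are held fixed. After $\mathcal V\to\infty$ we take, in this order:

1. $R\to\infty$ at fixed $E_F$ and $J$, so that $p\to0$;
2. $E_F\to0$ at fixed $J/E_F$;
3. $J/E_F\to0$.

We call this the metallic limit. Convergence means that the disorder average of the absolute error vanishes when upper limits are taken in this order.

Our main result is that the exact free energy $F$ of Eq. (1) obeys

$$
\frac{F-E_0}{NT_0}\;\longrightarrow\;
f=\min_y\left\{\frac{y^2}{2}-\theta\;\overline{\ln Z\Big(\frac{gy+\eta}{\theta}\Big)}\right\},
\qquad Z(X)=\sum_{m=-S}^Se^{mX}.
\tag{4}
$$

The minimizing $y$ also measures the correlations in zero field. Divide the sample into cubes $Q$ of side $\ell\approx\sqrt{aR}$, a multiple of $a$, and let

$$
\vec Y_Q=\frac1{n\ell^3}\sum_{i\in Q}g_i\vec S_i .
$$

At $h=0$, for cubes separated by $\vec d$, the thermal correlation averaged over $Q$ obeys

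$$
\langle\vec Y_Q\cdot\vec Y_{Q+d}\rangle\longrightarrow y^2
\tag{5}
$$

for every fixed $k_Fd$, however large.

The proof has three steps. We reduce the holes to a continuum problem, bound their energy in an arbitrary spin texture, and then restore the quantum spins. Below, $C$ denotes constants independent of the texture and of the limiting parameters, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

In the first step the $\vec S_i$ are arbitrary classical vectors of length at most $S+1$. Let $\Phi=(1-R^2\nabla^2)^{-3/2}$, and let $A$ map a function $\phi$ to the site amplitudes $n^{-1/2}(\Phi\phi)(\vec r_j)$. Then $AA^\dagger=\tau/n$, and the one-hole Hamiltonian is

$$
u+V-WAA^\dagger,\qquad V_j=\tfrac12J\,\vec\sigma\cdot\sum_iw_{ij}\vec S_i .
$$

Put $E=E_*+e$ with $|e|\le3E_F$. For small $E_F$, $u+V-E$ is positive. By the Birman–Schwinger principle, the number $\mathcal N(E)$ of levels below $E$ equals the number of eigenvalues of $WA^\dagger(u+V-E)^{-1}A$ above 1. In operator norm,

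$$
(u+V-E)^{-1}=K+O(E_F^2),\qquad K=G_*+G_*(e-V)G_*,\qquad G_*=(u-E_*)^{-1}.
$$

The elements of $G_*$, and hence of $K$, decay exponentially [13].

We now coarse-grain $A^\dagger KA$, discarding operators whose squared Hilbert–Schmidt norm is $o(\mathcal V/R^3)=o(N_h)$ as $R\to\infty$. We have $\|A\|\le C$, $\|\Phi\|_2^2\le C\mathcal V/R^3$ and $\|\nabla\Phi\|_2^2\le C\mathcal V/R^5$. Three replacements are therefore allowed.

- Replacing $\Phi\phi$ by its averages over the cubes, or the reverse, costs a squared norm $O(\ell^2\mathcal V/R^5)$.
- Dropping terms that connect different cubes costs $O(a^2\mathcal V/\ell^2R^3)$. Only sites near a face contribute, so on functions constant in each cube these terms have norm $O(a/\ell)$.
- Replacing $(n\ell^3)^{-1}\sum_Q\psi_j$ and $(n\ell^3)^{-1}\sum_Q\psi_j^2$ by $1$ and $\overline{\psi^2}$ costs $O(\mathcal V/R^3)$ times their mean square deviation. This deviation vanishes by the ergodic theorem.

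The row sums of $G_*$ are $\psi_j/W$. Up to boundary terms, the elements of $K$ in a cube thus sum to $\sum_{j\in Q}[\psi_j/W+\psi_j^2(e-V_j)/W^2]$. Hence $WA^\dagger KA$ reduces to $\Phi U\Phi$, where

$$
U=1+\frac{\overline{\psi^2}}{W}\big(e-\vec\sigma\cdot\vec\Delta\big),\qquad
\vec\Delta(\vec r)=\tfrac12J\,\vec Y_Q\quad(\vec r\in Q).
$$

The discarded part has only $o(N_h)$ eigenvalues larger than $E_F^2/W^2$ in modulus. By Weyl's inequalities, up to $o(N_h)$, $\mathcal N(E)$ lies between the numbers of negative eigenvalues of the two operators $(1\pm CE_F^2)\Phi^{-2}-U$. Since $\Phi^{-2}\ge1-3R^2\nabla^2$,

$$
\mathcal N(E_*+e)\le\mathcal N_0(e+CE_F^2)+o(N_h).
\tag{6}
$$

Here $\mathcal N_0$ counts the levels of $H_0+\vec\sigma\cdot\vec\Delta$, with $H_0=-3WR^2\nabla^2/\overline{\psi^2}$.

The hole ground state energy is $\mathcal E=\max_\mu[\mu N_h-\int^\mu\mathcal N\,dE]$. The spectrum is bounded below, and by Eq. (6) only $o(N_h)$ levels lie under $E_*-2E_F$. Also, $N_hE_F^2/NT_0$ vanishes in the second limit. Choosing $\mu=E_*+E_F$ gives

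$$
\mathcal E\ge E_0-\mathcal G-o(NT_0),\qquad
\mathcal G=\mathrm{Tr}(H_0+\vec\sigma\cdot\vec\Delta-E_F)_--\mathrm{Tr}(H_0-E_F)_- ,
\tag{7}
$$

where $z_-=\max(-z,0)$.

If $\vec\Delta$ tends to a constant in mean square, the third replacement applies to it too. Plane waves then give the reverse of Eq. (6), with the errors changed in sign. The energy is that of a uniformly split parabolic band,

$$
\mathcal E=E_0-\rho\Delta^2\mathcal V+o(NT_0),\qquad \rho=\frac{3pn}{4E_F}.
\tag{8}
$$

In the second step we show that, for any field with $|\vec\Delta(\vec r)|\le v$ and Fourier coefficients $\vec\Delta_q$,

$$
\mathcal G\le\mathcal V\sum_q\chi(q)|\vec\Delta_q|^2+o(\rho v^2\mathcal V),\qquad
\chi(q)=\rho\int_0^1\!d\lambda\;\mathrm{Re}\sqrt{1-\lambda(1-\lambda)q^2/k_F^2}.
\tag{9}
$$

The error is uniform in $\vec\Delta$ as $\mathcal V\to\infty$ and then $v/E_F\to0$, and $\chi$ is the Lindhard function. Second-order theory is known to hold for a fixed potential, and uniform bounds are known with a larger constant [14]. We need uniformity together with the exact constant, although the Fermi sea has no gap.

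For this step set $k_F=E_F=1$, $\xi_k=k^2-1$, $V=\vec\sigma\cdot\vec\Delta$ and $G=(\xi-i\omega)^{-1}$. We impose a large momentum cutoff; all bounds are uniform in it. Sums over $k$ become integrals uniformly in $\vec\Delta$, because at fixed $v$ the summands below are uniformly Lipschitz. The spin trace gives $\mathrm{Tr}\,V=\mathrm{Tr}\,GV=0$. From $\pi|z|=\int_0^\infty\ln(1+z^2/\omega^2)\,d\omega$ we get

$$
\mathcal G=\frac1\pi\int_0^\infty D(\omega)\,d\omega,\qquad D(\omega)=\ln|\det(1+GV)| .
$$

We use $\|G\|\le1/\omega$ and $\|G\|_2^2\le C\mathcal V(\omega^{-1}+\omega^{-1/2})$.

Fix $\Lambda\ge2$. For $\omega>\Lambda v$, the terms of $D$ beyond second order are bounded by $\|GV\|\,\|GV\|_2^2$, and they contribute $O(v^2\mathcal V/\Lambda)$. The second-order term integrates to

$$
\sum_{k,q}|\vec\Delta_q|^2\int_0^1d\lambda\;\delta_{\Lambda v}\big((1-\lambda)\xi_k+\lambda\xi_{k+q}\big),
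$$

where $\delta_\gamma$ is the normalized Lorentzian of half-width $\gamma$. All terms are positive, so the cutoff may be dropped. The argument of the Lorentzian is $(\vec k+\lambda\vec q)^2-1+\lambda(1-\lambda)q^2$. The $k$ integral therefore gives $\chi(q)+O(\sqrt{\Lambda v})$, uniformly in $q$.

To control lower frequencies, we show that for fixed $m\ge2$ and fixed $\omega/v$,

$$
\mathrm{Tr}(GV)^m=o(v\mathcal V).
\tag{10}
$$

Let $q_0=v^{3/4}$. With a smooth filter, split $V=V_1+V_2$, where $V_1$ has wavevectors $q\le q_0$ and $V_2$ has $q\ge q_0/2$. Both parts are bounded by $Cv$. In bipolar coordinates $d^3k=(\pi/2q)\,d\xi_k\,d\xi_{k+q}$, so $\int d^3k\,|G_kG_{k+q}|\le C\ln^2v/q_0$ for $q\ge q_0/2$. Thus

$$
\big\||G|^{1/2}V_2|G|^{1/2}\big\|_2^2\le C\mathcal V\,v^{5/4}\ln^2v,\qquad
\big\||G|^{1/2}V_1|G|^{1/2}\big\|_2^2\le C\mathcal V\,v .
$$

Both operators have bounded norm. By the Schwarz inequality, every term of the trace that contains $V_2$ is $o(v\mathcal V)$.

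In the remaining term, $\sum_k\mathrm{tr}\langle k|(GV_1)^m|k\rangle$, the intermediate momenta $\vec k+\vec q$ have $q\le mq_0$. The region $|\xi_k|>10mq_0$ contributes $O(\mathcal Vv^mq_0^{1-m})=O(\mathcal Vv^{5/4})$. Elsewhere, replace $\xi_{k+q}$ by $\xi_k+2\hat k\cdot\vec q$ and $d^3k$ by $\frac12d\xi_k\,d\hat k$. The relative error is $O(q_0^2/v)$ on a shell of width $O(q_0)$, which again costs $O(\mathcal Vv^{5/4})$. Extending $\xi_k$ to the whole real axis costs the same. The integrand is now analytic in the lower half of the $\xi_k$ plane and decays as $\xi_k^{-m}$, so its integral vanishes. This is the familiar cancellation of closed loops for a linear dispersion [15], and it proves Eq. (10).

Now consider, for $\mathrm{Im}\,\zeta>0$,

$$
\frac{\ln\det[1+(\xi-v\zeta)^{-1}V]}{v\mathcal V}
=-\frac1{v\mathcal V}\int_0^1\!\lambda\,d\lambda\;
\mathrm{Tr}\Big[\frac1{\xi+\lambda V-v\zeta}V\frac1{\xi-v\zeta}V\Big].
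$$

These functions of $\zeta$ are analytic. They are locally uniformly bounded, because both resolvents have squared Hilbert–Schmidt norm $O(\mathcal V/v)$. For imaginary $\zeta$ with $|\zeta|>2$ the expansion in $V$ converges geometrically, so by Eq. (10) they tend to zero there, along any sequence of fields with $v\to0$. Vitali's theorem extends this to compact subsets of the half-plane. Hence $v/\Lambda\le\omega\le\Lambda v$ contributes $o(v^2\mathcal V)$ to $\mathcal G$.

Finally, $|\det(\xi+V-i\omega)|$ increases with $\omega$. For $\omega<\omega_0=v/\Lambda$ this gives

$$
D(\omega)\le D(\omega_0)+\mathrm{Tr}\ln\frac{|\xi-i\omega_0|}{|\xi-i\omega|},
$$

whose integral is at most $o(v^2\mathcal V)+C\omega_0^2\mathcal V$. Letting $v\to0$ and then $\Lambda\to\infty$ proves Eq. (9).

We return to the original units. The difference $1-\chi(q)/\rho$ is at least a constant times $\min(q^2/k_F^2,1)$, and hence at least a constant times $|e^{i\vec q\cdot\vec d}-1|^2$. Since $v=O(J)$ and $\rho J^2=2nT_0$, Eqs. (7) and (9) give

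$$
\mathcal E\ge E_0-n\ell^3T_0\sum_Q\Big[\tfrac12\vec Y_Q^{\,2}-c\,(\vec Y_Q-\vec Y_{Q+d})^2\Big]-o(NT_0)
\tag{11}
$$

for every texture. The constant $c>0$ depends only on $k_Fd$.

In the third step we use spin coherent states $|\Omega\rangle$, for which [16]

$$
\int d\Omega\,|\Omega\rangle\langle\Omega|=1,\qquad
(S+1)\int d\Omega\;\vec\Omega_i\,|\Omega\rangle\langle\Omega|=\vec S_i .
$$

At $h=0$, $\mathcal H$ is exactly the integral of $|\Omega\rangle\langle\Omega|$ times the hole Hamiltonian in the texture $(S+1)\vec\Omega_i$. We bound the latter by Eq. (11) and integrate. For $i\ne j$, the product $(S+1)^2\vec\Omega_i\cdot\vec\Omega_j$ becomes $\vec S_i\cdot\vec S_j$. The terms with $i=j$ contribute only $O(T_0)$ per cube. Restoring the field, we obtain the operator inequality

$$
\mathcal H\ge E_0+\sum_Q\mathcal H_Q+P-o(NT_0),\qquad
\mathcal H_Q=-\tfrac12n\ell^3T_0\vec Y_Q^{\,2}-h\sum_{i\in Q}S_i^z ,
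\tag{12}
$$

with $P=c\,n\ell^3T_0\sum_Q(\vec Y_Q-\vec Y_{Q+d})^2\ge0$. The holes now enter only through their number of states. Its logarithm is $O(Np\ln(1/p))=o(N)$.

We drop $P$ and treat one cube. Round the $g_i\ge0$ to multiples of $\epsilon$, at a cost $O(\epsilon T_0)$ per spin. Let $\vec L_\alpha$ be the total spin of the sites with rounded value $g_\alpha$, and $l_\alpha$ its quantum number. Then $\vec L_\alpha\cdot\vec L_\beta\le l_\alpha l_\beta+\delta_{\alpha\beta}l_\alpha$ and $L^z_\alpha\le l_\alpha$. The number of multiplets with given $l_\alpha$ is at most the number of $S^z$ configurations with $L_\alpha^z=l_\alpha$. Up to a factor polynomial in $\ell$, the partition function is therefore bounded by the one with $\vec Y_Q$ replaced by $Y_Q^z$.

The variable $Y^z_Q$ takes polynomially many values $y$, and for each of them $\frac12(Y_Q^z)^2=yY_Q^z-\frac12y^2$. Summing freely over the spins for each $y$ gives

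$$
\ln\mathrm{Tr}\,e^{-\mathcal H_Q/T}\le
\max_y\Big\{-\frac{n\ell^3y^2}{2\theta}+\sum_{i\in Q}\ln Z\Big(\frac{g_iy+\eta}{\theta}\Big)\Big\}
+O(\epsilon n\ell^3)+O_\epsilon\big(\ln(\ell/a)\big).
$$

The ergodic theorem, followed by $\epsilon\to0$, gives $F\ge E_0+NT_0f-o(NT_0)$.

For the opposite bound, let $\mathcal B=(\ln Z)'$ be the Brillouin function, normalized to saturate at $S$. The minimizing $y$ obeys

$$
y=\overline{g\,\mathcal B\big((gy+\eta)/\theta\big)} .
\tag{13}
$$

As a trial state, put each spin in thermal equilibrium in the field $T_0(g_iy+\eta)$, and put the holes in their ground state for the texture $\langle\vec S_i\rangle$. Then $\vec\Delta\to\frac12Jy\hat z$ in mean square, and Eq. (8) gives $\mathcal E=E_0-\frac12NT_0y^2+o(NT_0)$. The Zeeman and entropy terms add $NT_0(y^2-\theta\,\overline{\ln Z})$. The variational principle completes the proof of Eq. (4). The trial state has the form used in the MFA, so the lowest MFA free energy has the same limit.

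To obtain Eq. (5), evaluate Eq. (12) in the exact Gibbs state at $h=0$. The two bounds on $F$ agree. Hence $\langle P\rangle=o(NT_0)$, and this state minimizes the free energy of $\sum_Q\mathcal H_Q$ to within $o(NT_0)$. Use it as a trial state for $\lambda\sum_Q\mathcal H_Q$. The lower bound for that Hamiltonian is $f_\lambda$, given by Eq. (4) with $y^2/2$ replaced by $y^2/2\lambda$. Averaged over cubes,

$$
-\tfrac12(\lambda-1)\langle\vec Y_Q^{\,2}\rangle\ge f_\lambda-f_1-o(1).
$$

Letting $\lambda\to1$ from both sides gives $\langle\vec Y_Q^{\,2}\rangle\to y^2$. Together with $\langle P\rangle=o(NT_0)$, this is Eq. (5).

Since $\mathcal B$ is strictly concave for positive argument, the minimizer $y\ge0$ is unique. Concavity of $F$ in $h$ then allows Eq. (4) to be differentiated for $\eta>0$, so the mean Mn spin is $S_{\rm Mn}=\overline{\mathcal B((gy+\eta)/\theta)}$. Near zero, $\mathcal B(X)\approx\kappa X$ with $\kappa=S(S+1)/3$. Both $S_{\rm Mn}(\eta\to0^+)$ and the correlation (5) are therefore nonzero precisely below

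$$
T_c=\kappa T_0\,\overline{g^2}=\frac{S(S+1)\,pJ^2}{24\,WR^2k_F^2}\;\overline{\psi^2}\;\overline{g^2}.
\tag{14}
$$

For constant $g$ this is the formula of the uniform theory [2]. Equations similar to Eq. (13) were used in Ref. [17], with a distribution of couplings taken from mean-field numerics. Here the distribution is derived, and the equations are exact.

The first consequence concerns the shape of the magnetization curve. *Unless $g$ is constant, $S_{\rm Mn}(T/T_c)$ lies strictly below the Brillouin curve for all $0<T<T_c$.* To see this, put $X_i=g_iy/\theta$. Equation (13) at $\eta=0$ reads $\overline{X\mathcal B(X)}=\kappa(T/T_c)\overline{X^2}$. Define $X_0$ by $\mathcal B(X_0)=S_{\rm Mn}$, and let $b=\mathcal B(X_0)/X_0$. Concavity gives $(X-X_0)[\mathcal B(X)-bX]\le0$, and Jensen's inequality gives $\overline X>X_0$. Hence

$$
\overline{X\mathcal B(X)}-b\,\overline{X^2}\le S_{\rm Mn}\,(X_0-\overline X)<0 .
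$$

So $T/T_c<b/\kappa$, which is the reduced temperature at which a uniform magnet has the same magnetization.

The specific heat anomaly is weakened as well. The magnetic energy per spin is $-T_0y^2/2$, and expanding Eq. (13) to third order gives the jump at $T_c$:

$$
\delta C=\frac{5S(S+1)}{S^2+(S+1)^2}\;\frac{\big(\overline{g^2}\big)^2}{\overline{g^4}} .
\tag{15}
$$

The last factor is smaller than one unless $g$ is constant.

The second consequence is the enhancement of $T_c$. As in Ref. [3], we compare with a simple cubic superlattice of spacing $Ma$, so that $x=1/4M^3$ for an integer $M$. Both systems have the same $x$, $p$, $J$, $W$ and $R$, and both are assumed to satisfy Eq. (2). On the superlattice $u$ is translation invariant, so $\psi=1$ and $g$ equals the lattice sum $w_L=\sum_jw_{ij}$. Therefore

$$
\frac{T_c}{T_c^{\rm ord}}=\overline{\psi^2}\;\frac{\overline{g^2}}{w_L^2}.
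\tag{16}
$$

The factor $\overline{\psi^2}\ge1$ is the increase of the hole mass. The second factor contains the effect of close Mn neighbors, and the gain from concentrating the holes on favorable sites, which is the mechanism proposed in Ref. [3].

For on-site exchange, Eq. (16) becomes

$$
\frac{T_c}{T_c^{\rm ord}}=\frac{\overline{\psi^4}}{\overline{\psi^2}}\ \ge\ \overline{\psi^2}\ \ge\ 1 .
\tag{17}
$$

The ratio equals one only if $\psi=1$, which by Eq. (2) means that $\sum_ju_{ij}$ is the same at every site. *Any disorder that makes this sum fluctuate strictly raises $T_c$*, whatever the sign of the short-range hopping and the correlations among the Mn.

For hydrogenic exchange, let each Ga site be occupied independently with probability $x$. Let $u_{ij}=u(r_{ij})\le0$, which includes $u=0$. In the convergent series $\psi_j=W\sum_{m\ge0}\sum_k[(-u)^m]_{jk}/|E_*|^{m+1}$, all terms are nonnegative. So $\psi_j$ can only increase when Mn are added. By Harris's inequality [18], the mean of $\psi_j^2\psi_k^2$, given that $i$, $j$ and $k$ are occupied, is at least $(\overline{\psi^2})^2$. Expanding $g_i^2$ and writing $w_i=\sum_jw_{ij}$, we find

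$$
\frac{T_c}{T_c^{\rm ord}}\ \ge\ \overline{\psi^2}\;\frac{\overline{w_i^2}}{w_L^2}\ >\ 1 .
\tag{18}
$$

The last step uses $\overline{w_i}\ge w_L$, which holds for all $a_B$ and $M$ [19]. For hopping $u$ of the opposite sign, $\psi=1+O(1/W)$, so the enhancement holds at least for large $W$.

As an example, take $u=0$ and the values $a=5.65$ Å, $a_B=7.8$ Å and $x=1/108$ of Ref. [3]. The lattice sums are $w_L\approx1.11$, $\overline{w_i}\approx1.30$ and $\overline{w_i^2}\approx1.72$. Random substitution thus raises $T_c$ by about 40%.

By tuning the disorder, the ratio can be made arbitrarily large. Take on-site exchange, and let $u_{ij}=-t$ for Mn on neighboring Ga sites and zero otherwise, with $t>W$. Starting from a superlattice with $M\ge2$, move some Mn so that a fraction $\nu$ belong to isolated nearest-neighbor pairs. Then $\psi=W/(|E_*|-t)$ on pairs and $\psi=W/|E_*|$ on single sites, and Eq. (2) always has a solution. As $\nu\to0$, $|E_*|\to t$, and the two amplitudes approach $(1-W/t)/\nu$ and $W/t$. Equation (17) gives

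$$
\frac{T_c}{T_c^{\rm ord}}\simeq\frac{(1-W/t)^2}{\nu^2},
\tag{19}
$$

where $\nu\to0$ is taken after the metallic limit.

In this example the pairs have $g\simeq1/\nu$ and the single sites have $g=O(\nu)$. Below $T_c$, $y$ saturates near $S$ while $S_{\rm Mn}$ stays on a plateau near $\nu S$. The single spins sit in the nearly constant field $gST_0$ and align only at $T\sim\nu^2T_c$. There they produce a Schottky peak of order one per spin, whereas the jump (15) is only of order $\nu$. A raised $T_c$, late saturation and a low-temperature specific heat peak therefore occur together in the exact solution.

These results have definite limits. Our $T_c$ is that of the limiting free energy. Equation (5) establishes order over arbitrarily many Fermi wavelengths, which excludes an explanation by independent droplets on the scale of the Mn clusters. We have not proved order at infinite distance for a fixed finite $R$, and we give no rates of convergence. Condition (2) keeps the Fermi level away from the localized states of $u$. We therefore make no claim near the metal-insulator transition, or for the positive hopping of Ref. [3] without the long-range term; the droplet picture of Ref. [5] may apply there. Hole-hole interactions, spin-orbit coupling and direct Mn-Mn exchange are omitted, so the figure of 40% is a property of the model and not a prediction for Ga$_{1-x}$Mn$_x$As.

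In conclusion, the enhancement of $T_c$ by disorder survives all thermal and quantum fluctuations in the metallic limit of an impurity band. The band-edge wavefunction determines its size, and also fixes the depression of the magnetization curve and the weakening of the specific heat anomaly. How far toward the metal-insulator transition the enhancement persists remains open.

---

[1] H. Ohno, Science **281**, 951 (1998).

[2] T. Dietl, A. Haury, and Y. Merle d'Aubigné, Phys. Rev. B **55**, R3347 (1997); T. Jungwirth *et al.*, Rev. Mod. Phys. **78**, 809 (2006).

[3] M. Berciu and R. N. Bhatt, Phys. Rev. Lett. **87**, 107203 (2001). The effective numbers of neighbors quoted in the text are $32\pi na_B^3$ and $\pi na_B^3$.

[4] M. P. Kennett, M. Berciu, and R. N. Bhatt, cond-mat/0203173.

[5] M. Mayr, G. Alvarez, and E. Dagotto, cond-mat/0203493.

[6] C. Timm, F. Schäfer, and F. von Oppen, cond-mat/0111504; see also the reply, cond-mat/0112165.

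[7] A. L. Chudnovskiy and D. Pfannkuche, Phys. Rev. B **65**, 165216 (2002).

[8] G. Bouzerar, T. Ziman, and J. Kudrnovský, cond-mat/0407101; D. J. Priour and S. Das Sarma, cond-mat/0509614; A. Chakraborty, R. Bouzerar, S. Kettemann, and G. Bouzerar, Phys. Rev. B **85**, 014201 (2012).

[9] K. Byczuk, M. Ulmke, and D. Vollhardt, cond-mat/0210296.

[10] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[11] Below the spectrum of $u$, the mean row sum of $(u-E)^{-1}$ increases continuously with $E$, from zero at $E=-\infty$. By Jensen's inequality it is at least $1/(\bar u-E)$, where $\bar u$ is the mean row sum of $u$. Hence $W>\bar u-\inf\operatorname{spec}u$ suffices.

[12] M. Filoche and S. Mayboroda, Proc. Natl. Acad. Sci. USA **109**, 14761 (2012).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973). We use the standard lattice form: at a fixed distance from the spectrum, the resolvent of an exponentially decaying Hermitian matrix decays exponentially.

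[14] R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, arXiv:1102.1414 and arXiv:1108.4246. A sharp three-dimensional Lieb–Thirring inequality for matrix potentials would supply the constant $\chi(0)$, but it remains open; see J. W. Peteranderl, arXiv:2612.37724.

[15] I. E. Dzyaloshinskii and A. I. Larkin, Sov. Phys. JETP **38**, 202 (1974); P. Kopietz, J. Hermisson, and K. Schönhammer, Phys. Rev. B **52**, 10877 (1995).

[16] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[17] M. P. Kennett, M. Berciu, and R. N. Bhatt, cond-mat/0102315.

[18] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960): increasing functions of independent occupation variables have nonnegative covariance.

[19] The function $e^{-2r/a_B}$ is a positive mixture of Gaussians $e^{-\pi s r^2/(Ma)^2}$, so it suffices to compare sums over $\vec r\ne0$ for each $s>0$. Call the superlattice sum $\Sigma_L$, and $x$ times the FCC sum $\Sigma_F$. For $s\ge1$, direct summation gives $\Sigma_L\le7e^{-\pi s}$. For $s\le1$, Poisson summation then gives $\Sigma_L\le s^{-3/2}-1+7s^{-3/2}e^{-\pi/s}\le s^{-3/2}-0.69$. Poisson summation also gives $\Sigma_F\ge s^{-3/2}-x$, which settles $s\le1$. For $1\le s\le M^2$, it gives $\Sigma_F\ge\frac34s^{-3/2}>7e^{-\pi s}$. For $s\ge M^2$, the twelve nearest neighbors alone give $\Sigma_F\ge3M^{-3}e^{-\pi s/2M^2}>7e^{-\pi s}$.
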